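# A heat-flow proof of the Chen–Miao–Zhang regularity criterion for the 3D MHD equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Miao and Zhang proved that a weak solution of the viscous MHD equations is regular if its velocity alone lies in a critical space $L^q_tB^s_{p,\infty}$ with $1<q<\infty$. We give a short proof of the full theorem. The heat semigroup yields a single bound for the energy flux, and a maximum principle in the smoothing parameter turns this bound into a Gronwall inequality. The proof uses no paraproducts and treats all exponents at once.

## 1. The theorem

Consider, on $\mathbb R^3$ and with $\nu,\eta>0$, the system

$$
\begin{aligned}
\partial_tu-\nu\Delta u+u\cdot\nabla u-b\cdot\nabla b+\nabla\pi&=0,\\
\partial_tb-\eta\Delta b+u\cdot\nabla b-b\cdot\nabla u&=0,\qquad \operatorname{div}u=\operatorname{div}b=0 .
\end{aligned}
$$

Write $U=(u,b)$. A pair of vector fields is called divergence-free if both fields are. For a pair $V=(v,h)$ put

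$$
Q(V)=(v\otimes v-h\otimes h,\;\; v\otimes h-h\otimes v),\qquad D(V)=\nu\|\nabla v\|_2^2+\eta\|\nabla h\|_2^2 .
$$

Our convention is $(a\otimes c):\nabla w=\sum_{i,j}a_ic_j\,\partial_iw_j$. All pointwise norms are Euclidean.

As in [3], a *weak solution* is a divergence-free $U\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ such that

$$
\frac{d}{dt}\langle U,W\rangle+\nu\langle\nabla u,\nabla w\rangle+\eta\langle\nabla b,\nabla k\rangle=\int Q(U):\nabla W\,dx \tag{1}
$$

in $\mathcal D'(0,T)$ for every divergence-free $W=(w,k)\in C_c^\infty(\mathbb R^3)$. No energy inequality is assumed.

**Theorem** (Chen–Miao–Zhang [3]). *Let $0<T\le\infty$, and let $(u,b)$ be a weak solution on $(0,T)$ with $u\in L^q(0,T;B^s_{p,\infty})$, where*

$$
\frac2q+\frac3p=1+s,\qquad \frac3{1+s}<p\le\infty,\qquad -1<s\le1,\qquad (p,s)\ne(\infty,1).
$$

*Then $(u,b)$ is smooth on $(0,T]\times\mathbb R^3$. More precisely, it belongs to $C^\infty((0,T'];H^m)$ for every $m$ and every finite $T'\le T$.*

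### Previous proofs

He–Xin [7] and Zhou [12] proved criteria on the velocity alone in Lebesgue spaces. The theorem above extends their Serrin-type criteria to Besov spaces, including those of negative order.

The proof in [3] performs an energy estimate on each dyadic block and expands four commutators by Bony's decomposition. The resulting four families of sums are estimated twice, with different functionals for $q\le2$ and $q>2$. The solution is then continued using local theory in fractional Sobolev spaces.

Cheskidov–Dai [4] later proved a criterion that contains and improves the theorem when $p<6$. Their proof uses paraproducts and a wavenumber splitting. I know of no earlier proof of the full range that is simpler than the one in [3].

### What is new

The contribution is the proof, which differs from the earlier ones in three ways.

1. One inequality for the energy flux (Section 3) replaces all the paraproduct and dyadic commutator estimates. It follows from the product rule and Hölder's inequality.
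2. One scalar maximum principle handles every $q\in(1,\infty)$ and arbitrary $\nu,\eta>0$. Only the classical $H^1$ local theory is needed to conclude.
3. The same flux inequality proves the energy equality. This justifies identifying the weak solution with the local strong solution, a step quoted as known in [3], although no energy inequality is assumed.

Two ideas are borrowed. The heat-flow identity behind Section 3 was used by Isett–Oh [8] to reprove the energy conservation theorem of Constantin–E–Titi [5]. It also appears in the turbulence studies of Johnson [9] and, for MHD, of Capocci et al. [2]. The idea of propagating a norm of type $B^\rho_{2,\infty}$ with $\frac12<\rho<1$ comes from [3].

## 2. Notation and standard facts

It suffices to treat $T<\infty$. The conditions on the exponents give $0<1+s-3/p<2$, so $1<q<\infty$. Set

$$
\theta=\frac1q\in(0,1),\qquad \mu=\min(\nu,\eta),\qquad U_r=(u_r,b_r)=e^{r\Delta}U\quad(r\ge0).
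$$

Since $\|Q(U)\|_2\le C\|U\|_4^2\in L^1(0,T)$, identity (1) extends by density to all divergence-free $W\in H^1$. As usual, we take the representative of $U$ that is weakly continuous in $L^2$.

### Classical local theory

We use the MHD versions of two theorems of Leray [10]; see [6, 11]. This local theory is also the starting point of [3].

**(L1) Strong solutions.** Divergence-free $H^1$ data at time $t_0$ generate a unique maximal strong solution $V\in C([t_0,T_*);H^1)\cap L^2_{\rm loc}([t_0,T_*);H^2)$. It lies in $C^\infty((t_0,T_*);H^m)$ for all $m$. If $T_*<\infty$, then

$$
\|\nabla V(t)\|_2^2\ge c\,(T_*-t)^{-1/2}\qquad(t_0\le t<T_*), \tag{2}
$$

with $c=c(\mu)>0$. (Recall that (2) follows by integrating the standard inequality $y'\le Cy^3$ for $y=\|\nabla V\|_2^2$ up to the blow-up time.)

**(L2) Weak–strong uniqueness.** Let $U$ be a weak solution with $U(t_0)=V(t_0)$ and

$$
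\tfrac12\|U(t)\|_2^2+\int_{t_0}^tD(U)\,dt'\le\tfrac12\|U(t_0)\|_2^2\qquad(t_0\le t\le T).
$$

Then $U=V$ on $[t_0,T]\cap[t_0,T_*)$.

### The hypothesis in terms of the heat flow

The Besov hypothesis is used only through the standard bound

$$
\|\nabla u_r(t)\|_\infty\le f(t)\,r^{\theta-1}\quad(r>0),\qquad f:=C\big(\|u\|_{B^s_{p,\infty}}+\|u\|_2\big)\in L^q(0,T). \tag{3}
$$

For completeness we recall its proof. By definition, $\|u\|_{B^s_{p,\infty}}=\sup_{j\ge-1}2^{js}\|\Delta_ju\|_p$, where $\Delta_j$ are the dyadic blocks. Since $1+3/p-s=2(1-\theta)$, Bernstein's inequality and heat decay on annuli [1, Lemmas 2.1 and 2.4] give, for $j\ge0$,

$$
\|\nabla e^{r\Delta}\Delta_ju\|_\infty\le C2^{j(1+3/p)}e^{-cr4^j}\|\Delta_ju\|_p\le C4^{j(1-\theta)}e^{-cr4^j}\|u\|_{B^s_{p,\infty}} .
$$

Because $\theta<1$, we have $\sum_j4^{j(1-\theta)}e^{-cr4^j}\le Cr^{\theta-1}$. By Cauchy–Schwarz on the Fourier side, the block $j=-1$ contributes at most $C\min(1,r^{-5/4})\|u\|_2\le Cr^{\theta-1}\|u\|_2$. This proves (3).

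## 3. The flux inequality

**Lemma.** *Let $U=(u,b)\in H^1$ be divergence-free and let $\tau>0$. The flux $\Pi(\tau):=\int Q(U):\nabla U_{2\tau}\,dx$ satisfies*

$$
|\Pi(\tau)|\le6\int_0^\tau\|\nabla u_r\|_\infty\,\|\nabla U_r\|_2^2\,dr . \tag{4}
$$

**Proof.** We use two properties of $Q$. First, if $V=(v,h)\in H^1$ is divergence-free, then

$$
\int Q(V):\nabla V\,dx=\int\Big(\tfrac12\,v\cdot\nabla|V|^2-h\cdot\nabla(v\cdot h)\Big)dx=0 . \tag{5}
$$

Second, for any pairs $V=(v,h)$ and $W=(w,k)$, each term of $Q(V):\nabla W$ contains a velocity component, $v$ or $w$. Hence

$$
|Q(V):\nabla W|\le|V|^2|\nabla w|+2|v|\,|V|\,|\nabla W| . \tag{6}
$$

Define

$$
\varphi(r)=\int Q(U_r):\nabla U_{2\tau-r}\,dx,\qquad 0\le r\le\tau .
$$

This function is continuous on $[0,\tau]$ and smooth for $r>0$. We have $\varphi(0)=\Pi(\tau)$, and $\varphi(\tau)=0$ by (5).

Since $Q$ is quadratic, the product rule gives $(\partial_r-\Delta)Q(U_r)=-2\sum_jQ(\partial_jU_r)$. Also $\partial_rU_{2\tau-r}=-\Delta U_{2\tau-r}$. Integrating by parts, we get

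$$
\varphi'(r)=-2\sum_{j=1}^3\int Q(\partial_jU_r):\nabla U_{2\tau-r}\,dx .
$$

By (6), Cauchy–Schwarz in $j$, and Hölder's inequality,

$$
|\varphi'(r)|\le2\|\nabla U_r\|_2^2\,\|\nabla u_{2\tau-r}\|_\infty+4\|\nabla u_r\|_\infty\|\nabla U_r\|_2\,\|\nabla U_{2\tau-r}\|_2 .
$$

The heat semigroup is a contraction on $L^2$ and $L^\infty$, and $2\tau-r\ge r$. Therefore $|\varphi'(r)|\le6\|\nabla u_r\|_\infty\|\nabla U_r\|_2^2$. Integrating over $(0,\tau)$ gives (4). ∎

## 4. Proof of the theorem

Put

$$
G(t,r)=\|\nabla U_r(t)\|_2^2,\qquad H(t,\tau)=\tfrac12\|U(t)\|_2^2-\tfrac12\|U_\tau(t)\|_2^2=\int_0^\tau G(t,r)\,dr .
$$

Thus $H$ is the energy removed by smoothing. It is at most $E:=\frac12\sup_t\|U(t)\|_2^2$. Since $G$ is nonincreasing in $r$,

$$
G(t,\tau)\le\frac{H(t,\tau)}\tau\le G(t,0). \tag{7}
$$

Fix $\tau>0$. Taking $W=e^{\tau\Delta}Z$ in (1), with $Z\in L^2$ divergence-free, shows that $\partial_tU_\tau\in L^1(0,T;L^2)$. We may therefore pair $\partial_tU_\tau$ with $U_\tau$, which amounts to taking $W=U_{2\tau}$. Together with (3) and (4), this gives

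$$
\frac12\frac d{dt}\|U_\tau\|_2^2+D(U_\tau)=\Pi(t,\tau),\qquad|\Pi(t,\tau)|\le6f(t)\int_0^\tau r^{\theta-1}G(t,r)\,dr . \tag{8}
$$

### Step 1. Energy equality and reduction to a strong solution

By (7), $G(t,r)\le\min\{G(t,0),E/r\}$. Splitting the integral where these two bounds agree gives

$$
\int_0^\infty r^{\theta-1}G(t,r)\,dr\le\frac{E^\theta\,G(t,0)^{1-\theta}}{\theta(1-\theta)} .
$$

We have $f\in L^{1/\theta}(0,T)$ and $G(\cdot,0)\in L^1(0,T)$. By Hölder's inequality, $f(t)\,r^{\theta-1}G(t,r)$ is therefore integrable on $(0,T)\times(0,\infty)$. Hence $\Pi(\cdot,\tau)\to0$ in $L^1(0,T)$ as $\tau\to0$. Integrating (8) in time and letting $\tau\to0$, we obtain

$$
\tfrac12\|U(t)\|_2^2+\int_{t_0}^tD(U)\,dt'=\tfrac12\|U(t_0)\|_2^2\qquad(0\le t_0\le t\le T). \tag{9}
$$

Choose $t_0\in(0,T)$ with $U(t_0)\in H^1$. There are arbitrarily small such times. By (9) and (L2), $U$ coincides with the strong solution starting from $U(t_0)$ as long as both are defined. It therefore suffices to prove that the maximal time of this strong solution satisfies $T_*>T$.

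Suppose instead that $T_*\le T$. We work on $(t_0,T_*)$, where $U$ is smooth.

### Step 2. A maximum principle in $\tau$

Let $\alpha=\theta/2\in(0,\frac12)$, and define

$$
A(t)=\sup_{\tau>0}\ \tau^{\alpha-1}H(t,\tau).
$$

Since $H\le\min\{\tau\|\nabla U\|_2^2,\frac12\|U\|_2^2\}$, the expression under the supremum tends to zero as $\tau\to0$ and as $\tau\to\infty$. So the supremum is attained. Moreover, $A^{1/2}$ is a supremum of seminorms of $U$, each bounded by $\|U\|_{H^1}$. Thus $A$ is locally Lipschitz on $(t_0,T_*)$.

Subtracting (8) from the derivative of (9) gives

$$
\partial_tH+D(U)-D(U_\tau)=-\Pi .
$$

Smoothing decreases both $\|\nabla u\|_2$ and $\|\nabla b\|_2$, so $D(U)-D(U_\tau)\ge\mu\,(G(t,0)-G(t,\tau))$. By (7), $G(t,r)\le A(t)r^{-\alpha}$. Inserting this in the flux bound (8), we find, for almost every $t$ and all $\tau>0$,

$$
\partial_tH(t,\tau)+\mu\big(G(t,0)-G(t,\tau)\big)\le12q\,f(t)A(t)\,\tau^{\alpha}. \tag{10}
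$$

Fix such a $t$ at which $A$ is differentiable, and let $\tau$ attain the supremum. The nonnegative function

$$
(t',r)\longmapsto A(t')\,r^{1-\alpha}-H(t',r)
$$

vanishes at $(t,\tau)$. Both of its partial derivatives therefore vanish there:

$$
\partial_tH(t,\tau)=A'(t)\,\tau^{1-\alpha},\qquad G(t,\tau)=(1-\alpha)A(t)\,\tau^{-\alpha}.
$$

By (7) we also have $G(t,0)\ge H(t,\tau)/\tau=A(t)\tau^{-\alpha}$. Substituting these three relations into (10) and dividing by $\tau^{1-\alpha}$ gives

$$
A'(t)\le\Big(12q\,f(t)\,\tau^{\theta-1}-\mu\alpha\,\tau^{-1}\Big)A(t)\le C(q,\mu)\,f(t)^qA(t).
$$

The last step is Young's inequality $a\tau^{\theta-1}\le\kappa\tau^{-1}+\kappa^{1-q}a^q$, with $a=12qf(t)$ and $\kappa=\mu\alpha$.

Fix $t_1\in(t_0,T_*)$. Since $f\in L^q(0,T)$, Gronwall's inequality yields

$$
A(t)\le M:=A(t_1)\exp\Big(C(q,\mu)\int_0^Tf^q\,dt'\Big)<\infty\qquad(t_1\le t<T_*). \tag{11}
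$$

### Step 3. Contradiction with Leray's bound

For $0<\tau<T_*-t_1$, integrate (10) over $T_*-\tau<t<T_*$. On this interval, (7) and (11) give $0\le H(t,\tau)\le M\tau^{1-\alpha}$ and $G(t,\tau)\le M\tau^{-\alpha}$. By Hölder's inequality, the integral of $f$ over the interval is at most $\|f\|_{L^q}\tau^{1-2\alpha}$. Hence

$$
\mu\int_{T_*-\tau}^{T_*}\|\nabla U(t)\|_2^2\,dt\le M\big(1+\mu+12q\|f\|_{L^q}\big)\,\tau^{1-\alpha}.
$$

By (2), the left side is at least $2c\mu\,\tau^{1/2}$. Since $1-\alpha>\frac12$, this is impossible for small $\tau$.

Thus $T_*>T$, and $U\in C^\infty((t_0,T];H^m)$ for all $m$. As $t_0$ can be taken arbitrarily small, the theorem follows. ∎
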